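# Elementary proofs for inference on the value of a possibly non-unique optimal treatment rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two principal results of Luedtke and van der Laan (2016). The first characterizes the laws at which the mean outcome under an optimal treatment rule is pathwise differentiable. The second shows that an online one-step estimator of this mean is asymptotically normal, whether or not the parameter is differentiable. We prove both under their original hypotheses. The first proof consists of one application of bounded convergence and one explicit score, the signed residual. The second consists of one stopped telescoping sum, and it quotes no central limit theorem.

## 1. Introduction

A treatment rule assigns treatment on the basis of baseline covariates. Its value is the mean outcome that would result if the whole population followed it. Inference for the largest attainable value is delicate when the treatments are equally good on a set of covariates of positive probability. Such distributions are known as exceptional laws [Robins (2004), Robins and Rotnitzky (2014)].

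Luedtke and van der Laan (2016), hereafter LvdL, proved two theorems about this problem. Their Theorem 1 says that the optimal value is pathwise differentiable exactly when the outcome is free of noise wherever the treatments tie. Their Theorem 2 gives confidence intervals that remain valid when differentiability fails, by reweighting the online estimator of van der Laan and Lendle (2014). Its proof rests on the martingale central limit theorem (CLT) of Gaenssler, Strobel and Stute (1978).

Several authors have returned to the question of differentiability. Feng, Hong and Nekipelov (2024) study it through geometric measure theory and convexity. Wei (2025) shows, for finite Markov decision processes, that differentiability holds exactly when all optimal policies share an influence function. Khandamiryan and Semenova (2026) treat averages of conditional linear programs when ties have probability zero. Other intervals that allow exceptional laws are due to Shi, Lu and Song (2020), Whitehouse et al. (2025) and Xu and Guo (2025). These use different estimators and assumptions.

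Here we give short, self-contained proofs of both theorems. The larger simplification is in Theorem 1, where we never track how the optimal rule moves along a path. In Theorem 2, one stopping time reduces the usual preliminary limit arguments to a deterministic inequality.

The tools are classical. One-sided differentiation of a maximum goes back at least to Danskin (1966), and its exchange with an expectation at least to Bertsekas (1973). Hirano and Porter (2012) explain its statistical consequences. For Theorem 2, the martingale decomposition is LvdL's, and the compensated exponential is the device of Brown (1971) and Billingsley (1995, Theorem 35.12).

### Organization of article

Section 2 fixes notation. Sections 3 and 4 state the two theorems. Section 5 compares our arguments with earlier ones, and Section 6 concludes. The proofs are in Appendix A.

## 2. Problem formulation

We observe independent copies $O_1,\dots,O_n$ of $O=(W,A,Y)\sim P_0$, with covariates $W$, treatment $A\in\{0,1\}$ and real outcome $Y$. The model is nonparametric. Put
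$$
g_0(a|W)=\Pr\nolimits_0(A=a|W),\qquad \bar Q_0(A,W)=E_0[Y|A,W],\qquad \sigma_0^2(A,W)=\operatorname{Var}_0(Y|A,W).
$$
We assume throughout that $0<g_0(1|W)<1$ almost surely. Conditional expectations given $(A=a,W)$ are therefore defined for both $a$ and almost every $W$.

The value of a rule $d$ and the optimal value are
$$
\Psi_d(P)=E_P\big[E_P(Y|A=d(W),W)\big],\qquad
\Psi(P)=\max_d\Psi_d(P)=E_P\Big[\max_a E_P(Y|A=a,W)\Big].
$$
The treatments tie on $B_0=\{w:\bar Q_0(1,w)=\bar Q_0(0,w)\}$. The rule $d_0^*(w)=I(\bar Q_0(1,w)>\bar Q_0(0,w))$ is optimal under $P_0$ and equals $0$ on $B_0$. Finally, let
$$
\tilde D(d,\bar Q,g)(O)=\frac{I(A=d(W))}{g(A|W)}\big(Y-\bar Q(A,W)\big)+\bar Q(d(W),W),
$$
and let $D(d,P_0)=\tilde D(d,\bar Q_0,g_0)-\Psi_d(P_0)$.

## 3. Characterization of the pathwise differentiability of $\Psi$

We use LvdL's paths and their definition of differentiability. Let $S_W(W)$ and $S_Y(Y|A,W)$ be bounded, with $E_0S_W=0$ and $E_0[S_Y|A,W]=0$. For small $|\varepsilon|$, form $P_\varepsilon$ by multiplying the law of $W$ by $1+\varepsilon S_W$ and the conditional law of $Y$ by $1+\varepsilon S_Y$, leaving $g_0$ fixed.

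The parameter is *pathwise differentiable* at $P_0$ if there is a mean zero $D^*\in L^2(P_0)$, with $E_0[D^*|A,W]=E_0[D^*|W]$, such that every path satisfies
$$
\frac{d}{d\varepsilon}\Psi(P_\varepsilon)\Big|_{\varepsilon=0}=E_0[D^*(S_W+S_Y)].
$$
Such a $D^*$ is the *canonical gradient*. It is almost surely unique, because the scores $S_W+S_Y$ are dense among the candidate functions $f$. To see the density, truncate and recenter $E_0[f|W]$ and $f-E_0[f|A,W]$.

**Theorem 1** (LvdL). *Suppose that $|Y|<M$ almost surely for some finite $M$, and that $D(d_0^*,P_0)$ has finite variance. Then $\Psi$ is pathwise differentiable at $P_0$ if and only if*
$$
\Pr\nolimits_0\Big(W\notin B_0\ \text{ or }\ \max_a\sigma_0^2(a,W)=0\Big)=1. \tag{1}
$$
*In that case the canonical gradient is $D(d_0^*,P_0)$.*

A single path decides the question. We show that, for $S_W=0$ and $S_Y=(2A-1)(Y-\bar Q_0(A,W))$, the right derivative of $\Psi(P_\varepsilon)$ at zero exceeds the left derivative by exactly
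$$
\kappa_0=E_0\big[I(W\in B_0)\{\sigma_0^2(0,W)+\sigma_0^2(1,W)\}\big]. \tag{2}
$$
Condition (1) is the statement that $\kappa_0=0$.

## 4. Estimation and inference at possibly exceptional laws

### 4.1. The online one-step estimator

Fix integers $0\le\ell_n<n$ and put $m=n-\ell_n$. Sums over $j$ run over $\ell_n<j\le n$ unless further restricted. Let $d_{n,j}$, $\bar Q_{n,j}$, $g_{n,j}$ and $\tilde\sigma_{n,j}>0$ be computed from $O_1,\dots,O_{j-1}$. We write $P_0f$ for the integral of $f$ over a new observation, with all fitted quantities held fixed. Set
$$
\tilde D_{n,j}=\tilde D(d_{n,j},\bar Q_{n,j},g_{n,j}),\qquad
\tilde\sigma_{0,n,j}^2=P_0\big(\tilde D_{n,j}-P_0\tilde D_{n,j}\big)^2 .
$$
The estimator is
$$
\hat\Psi(P_n)=\frac1{m\Gamma_n}\sum_j\frac{\tilde D_{n,j}(O_j)}{\tilde\sigma_{n,j}},
\qquad\text{where}\quad \Gamma_n=\frac1m\sum_j\frac1{\tilde\sigma_{n,j}}.
$$

### 4.2. Two-sided confidence interval

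The two remainders are
$$
R_{1n}=\frac1m\sum_j\frac{P_0\big[(1-g_0/g_{n,j})(\bar Q_{n,j}-\bar Q_0)\big]}{\tilde\sigma_{n,j}},
\qquad
R_{2n}=\frac1m\sum_j\frac{\Psi_{d_{n,j}}(P_0)-\Psi(P_0)}{\tilde\sigma_{n,j}}.
$$
The functions in the $j$th term of $R_{1n}$ are evaluated at treatment $d_{n,j}(W)$ and covariate $W$. As in LvdL, all these quantities are understood to be finite. No uniform bounds are imposed on them, and $Y$ may now be unbounded. The conditions are:

* **(C1)** $m\to\infty$.
* **(C2)** For each $\delta>0$,
$$\frac1m\sum_jP_0\bigg[\frac{\tilde D_{n,j}^2}{\tilde\sigma_{n,j}^2}\,I\bigg(\frac{|\tilde D_{n,j}|}{\tilde\sigma_{n,j}}>\delta\sqrt m\bigg)\bigg]=o_{P_0}(1).$$
* **(C3)** $m^{-1}\sum_j\tilde\sigma_{0,n,j}^2/\tilde\sigma_{n,j}^2\to1$ in probability.
* **(C4)** $R_{1n}=o_{P_0}(n^{-1/2})$.
* **(C5)** $R_{2n}=o_{P_0}(n^{-1/2})$.

**Theorem 2** (LvdL). *If (C1)–(C5) hold, then*
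$$
T_n:=\Gamma_n\sqrt m\,\big(\hat\Psi(P_n)-\Psi(P_0)\big)
$$
*converges in distribution to $N(0,1)$. Hence $\hat\Psi(P_n)\pm z_{1-\alpha/2}/(\Gamma_n\sqrt m)$ covers $\Psi(P_0)$ with probability tending to $1-\alpha$, where $z_p$ is the standard normal $p$-quantile.*

### 4.3. The challenge

The difficulty of Theorem 2 is that of a martingale CLT. Take $Y=0$, $d_{n,j}=1$, $g_{n,j}=g_0=1/2$ and $\tilde\sigma_{n,j}=1$. Both remainders vanish, and
$$
T_n=m^{-1/2}\sum_j(1-2A_j)\,\bar Q_{n,j}(1,W_j),
$$
where $\bar Q_{n,j}$ may depend arbitrarily on the past. Quoting a martingale CLT would therefore assume the substance of the theorem, so we prove the convergence directly.

## 5. Discussion of earlier proofs

The original proofs are in the supplement to LvdL. That supplement was not at hand during this writing, so details of it beyond those in their main text are reported from memory. Our proofs do not depend on this account.

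### 5.1. Discussion of Theorem 1

The original argument splits $\Psi(P_\varepsilon)-\Psi(P_0)$ into the change in value of a fixed rule and the effect of changing the rule. It invokes the known derivative of the first part, and analyzes the second on three regions of the covariate space. For necessity, it selects a noisy treatment arm and builds a two-valued score from the conditional odds that $Y$ exceeds its mean. That score must then be shown to be bounded and centered, and to move the conditional mean.

The envelope argument of Wei (2025) first establishes an expansion that is uniform over policies, and then maximizes it. It assumes finitely many states and treatment probabilities bounded away from zero. Theorem 1 assumes neither. It even allows optimal rules other than $d_0^*$ to have influence functions of infinite variance.

Our proof keeps the maximum inside the expectation, where it is the larger of two straight lines in $\varepsilon$. There is no perturbed rule, no maximization over a class of rules and no appeal to a fixed-rule theorem. The score needs no construction. It is the familiar least favorable outcome score for the average treatment effect, with the inverse probability weights deleted. Deleting them makes it bounded, and the variances in (1) then appear as the slopes of the two lines, up to sign.

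### 5.2. Discussion of Theorem 2

Written out in full, the standard route has three preliminaries before any characteristic functions are compared:

1. Transfer (C2), which concerns uncentered terms, to the martingale differences.
2. Localize, so that the conditional hypotheses can be integrated.
3. Show that the largest conditional variance tends to zero.

We add the Lindeberg term, scaled by $\delta^{-2}$, to the conditional variance, and stop before the running total exceeds $2$. The one-line bound (7) below then does the work of these preliminaries, and the limit in $n$ is taken only at the end. This streamlines the Brown–Billingsley method; it is not a different method.

## 6. Discussion

Apart from conditioning and Taylor's formula, the proofs use only bounded convergence and Lévy's continuity theorem. We need the latter in the form that pointwise convergence of characteristic functions to $e^{-t^2/2}$ implies convergence in law to $N(0,1)$.

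The second proof also gives LvdL's lower confidence bound, which does not require (C5). Under (C1)–(C4) it applies unchanged to $T_n-\sqrt m R_{2n}$. This variable is at least $T_n$, because $R_{2n}\le0$. Hence $\liminf_n\Pr_0(T_n<z_{1-\alpha})\ge1-\alpha$.

## Appendix A: Proofs

### A.1. Proof of Theorem 1

Fix a path. Write $d=d_0^*(W)$, $r=Y-\bar Q_0(A,W)$ and $h_a=E_0[rS_Y|A=a,W]$. Then
$$
D(d_0^*,P_0)=\frac{I(A=d)}{g_0(A|W)}\,r+\big\{\bar Q_0(d,W)-\Psi(P_0)\big\}.
$$
The first summand has mean zero given $(A,W)$, so it is orthogonal to $S_W$. The second is a centered function of $W$, so it is orthogonal to $S_Y$. Thus $D(d_0^*,P_0)$, which is square integrable by assumption, meets the side conditions on $D^*$, and
$$
E_0\big[D(d_0^*,P_0)(S_W+S_Y)\big]=E_0\big[h_d+S_W\bar Q_0(d,W)\big]. \tag{3}
$$

Under $P_\varepsilon$, the conditional mean of $Y$ is $E_0[Y(1+\varepsilon S_Y)|A=a,W]=\bar Q_0(a,W)+\varepsilon h_a$. Therefore
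$$
\Psi(P_\varepsilon)=E_0\Big[(1+\varepsilon S_W)\max_a\{\bar Q_0(a,W)+\varepsilon h_a\}\Big].
$$
For fixed $W$ and all sufficiently small $|\varepsilon|$, the maximum equals
$$
\bar Q_0(d,W)+\varepsilon h_d+I(W\in B_0)\{\varepsilon(h_1-h_0)\}^+,
$$
where $x^+=\max(x,0)$. Indeed, off $B_0$ the strictly larger line stays larger, while on $B_0$ the intercepts agree and $d=0$. The integrand is Lipschitz in $\varepsilon\in[-1,1]$, uniformly in $W$, since $Y$ and the scores are bounded. Bounded convergence of its difference quotients, together with (3), gives
$$
\Psi(P_\varepsilon)-\Psi(P_0)=\varepsilon E_0\big[D(d_0^*,P_0)(S_W+S_Y)\big]
+E_0\big[I(W\in B_0)\{\varepsilon(h_1-h_0)\}^+\big]+o(|\varepsilon|). \tag{4}
$$

If (1) holds, then $r=0$ almost surely on $\{W\in B_0\}$, so $h_0=h_1=0$ there. The second term of (4) vanishes for every path. Hence $\Psi$ is pathwise differentiable, with canonical gradient $D(d_0^*,P_0)$.

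If (1) fails, take $S_W=0$ and $S_Y=(2A-1)r$. This score is conditionally centered and, after modification on a null set, bounded by $2M$. It gives $h_1=\sigma_0^2(1,W)$ and $h_0=-\sigma_0^2(0,W)$. The second term of (4) is then $\kappa_0\varepsilon^+$, with $\kappa_0>0$ as in (2). So $\Psi(P_\varepsilon)$ is not differentiable at $\varepsilon=0$. ∎

### A.2. Proof of Theorem 2

Let $E_{j-1}$ denote integration over $O_j$ with $O_1,\dots,O_{j-1}$ held fixed, and let $\mathbb E$ denote expectation over the whole sample. Suppressing $n$, put
$$
U_j=\frac{\tilde D_{n,j}(O_j)}{\tilde\sigma_{n,j}\sqrt m},\qquad
\mu_j=E_{j-1}U_j,\qquad X_j=U_j-\mu_j,\qquad v_j=E_{j-1}X_j^2 .
$$
Conditioning on $(A,W)$ and then on $W$ shows that
$$
P_0\tilde D(d,\bar Q,g)=P_0\big[(g_0/g)(\bar Q_0-\bar Q)+\bar Q\big]
=\Psi_d(P_0)+P_0\big[(1-g_0/g)(\bar Q-\bar Q_0)\big],
$$
with the functions in brackets evaluated at treatment $d(W)$. Since $m\le n$, conditions (C4) and (C5) yield
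$$
T_n=\sum_jX_j+\sqrt m\,(R_{1n}+R_{2n})=\sum_jX_j+o_{P_0}(1). \tag{5}
$$

*Stopping.* Fix $t\in\mathbb R$ and $\delta\in(0,1)$, and let
$$
c_j=v_j+\delta^{-2}E_{j-1}\big[U_j^2I(|U_j|>\delta)\big].
$$
By (C2) and (C3),
$$
\sum_jv_j\to1\quad\text{and}\quad\sum_jc_j\to1\quad\text{in probability.} \tag{6}
$$
Let $\tau$ be the largest $k\in\{\ell_n,\dots,n\}$ with $\sum_{j\le k}c_j\le2$. Then $\Pr_0(\tau=n)\to1$. The event $\{j\le\tau\}$ is determined by $O_1,\dots,O_{j-1}$, and on it
$$
\mu_j^2+v_j=E_{j-1}U_j^2\le\delta^2+\delta^2c_j\le3\delta^2 . \tag{7}
$$

*One step.* Work on $\{j\le\tau\}$. By (7), $|\mu_j|\le2\delta$, so $|X_j|\le3\max(\delta,|U_j|)$. Splitting according to whether $|U_j|\le\delta$ gives
$$
E_{j-1}\min(|X_j|^3,X_j^2)\le3\delta v_j+9E_{j-1}\big[U_j^2I(|U_j|>\delta)\big]\le9\delta c_j .
$$
Also by (7), $v_j^2\le3\delta c_j$. Now apply the Taylor bounds
$$
|e^{ix}-1-ix+x^2/2|\le\min(|x|^3,x^2),\qquad |e^{-y}-1+y|\le y^2\quad(y\ge0)
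$$
with $x=tX_j$ and $y=t^2v_j/2$. Since $E_{j-1}X_j=0$, comparing both terms below with $1-t^2v_j/2$ shows that
$$
\big|E_{j-1}e^{itX_j}-e^{-t^2v_j/2}\big|\le K\delta c_j,\qquad K=9(t^2+|t|^3)+t^4. \tag{8}
$$

*Telescoping.* Let $Z_k=\exp\sum_{j\le k}(itX_j+t^2v_j/2)$, so that $Z_{\ell_n}=1$ and
$$
Z_\tau-1=\sum_j\Big[I(j\le\tau)\,Z_{j-1}e^{t^2v_j/2}\Big]\big(e^{itX_j}-e^{-t^2v_j/2}\big).
$$
The factor in square brackets is determined by $O_1,\dots,O_{j-1}$. Its modulus is at most $e^{t^2}$, because $\sum_{j\le\tau}v_j\le2$. Hence (8) gives
$$
|\mathbb EZ_\tau-1|\le e^{t^2}K\delta\;\mathbb E\sum_{j\le\tau}c_j\le2e^{t^2}K\delta .
$$

The difference $Z_\tau-e^{itT_n+t^2/2}$ is bounded in modulus by $2e^{t^2}$. It tends to zero in probability by (5), (6) and $\Pr_0(\tau=n)\to1$. By bounded convergence,
$$
\limsup_{n\to\infty}\big|e^{t^2/2}\,\mathbb Ee^{itT_n}-1\big|\le2e^{t^2}K\delta .
$$
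As $\delta$ was arbitrary, $\mathbb Ee^{itT_n}\to e^{-t^2/2}$ for every $t$, and Lévy's continuity theorem gives the normal limit. The interval covers $\Psi(P_0)$ exactly when $|T_n|\le z_{1-\alpha/2}$, which proves the coverage statement. ∎

## References

Bertsekas, D. P. (1973). Stochastic optimization problems with nondifferentiable cost functionals. *J. Optim. Theory Appl.* **12** 218–231.

Billingsley, P. (1995). *Probability and Measure*, 3rd ed. Wiley, New York.

Brown, B. M. (1971). Martingale central limit theorems. *Ann. Math. Statist.* **42** 59–66.

Danskin, J. M. (1966). The theory of max-min, with applications. *SIAM J. Appl. Math.* **14** 641–664.

Feng, K., Hong, H. and Nekipelov, D. (2024). Statistical inference of optimal allocations I: Regularities and their implications. arXiv:2403.18248.

Gaenssler, P., Strobel, J. and Stute, W. (1978). On central limit theorems for martingale triangular arrays. *Acta Math. Acad. Sci. Hungar.* **31** 205–216.

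Hirano, K. and Porter, J. R. (2012). Impossibility results for nondifferentiable functionals. *Econometrica* **80** 1769–1790.

Khandamiryan, G. and Semenova, V. (2026). Adaptive estimation of aggregated values of conditional linear programs. arXiv:2606.08359.

Luedtke, A. R. and van der Laan, M. J. (2016). Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. *Ann. Statist.* **44** 713–742. arXiv:1603.07573.

Robins, J. M. (2004). Optimal structural nested models for optimal sequential decisions. In *Proceedings of the Second Seattle Symposium in Biostatistics* 189–326. Springer, New York.

Robins, J. and Rotnitzky, A. (2014). Discussion of "Dynamic treatment regimes: Technical challenges and applications." *Electron. J. Stat.* **8** 1273–1289.

Shi, C., Lu, W. and Song, R. (2020). Breaking the curse of nonregularity with subagging: Inference of the mean outcome under optimal treatment regimes. *J. Mach. Learn. Res.* **21**.

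van der Laan, M. J. and Lendle, S. D. (2014). Online targeted learning. Working paper, Division of Biostatistics, Univ. California, Berkeley.

Wei, H. (2025). Semiparametric off-policy inference for optimal policy values under possible non-uniqueness. arXiv:2505.13809.

Whitehouse, J., Chen, Q., Austern, M. and Syrgkanis, V. (2025). Inference on optimal policy values and other irregular functionals via softmax smoothing. arXiv:2507.11780.

Xu, S. and Guo, X. (2025). Optimal inference of the mean outcome under optimal treatment regime. arXiv:2509.09773.
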